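\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{An optimal parameterized algorithm for $K_r$-factors below the Hajnal--Szemer\'edi threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-vertex graph with minimum degree at least $(1-1/r)n-c$, where $r$ divides $n$. Gan, Han and Hu showed that, for fixed $r$, a $K_r$-factor of $G$ can be found or ruled out in time $2^{O(c^{r^{r+4}})}n^{O(1)}$, and asked whether $2^{O(c)}n^{O(1)}$ is possible. We show that it is, and we also let $r$ grow. For an absolute constant $C$, the problem can be solved in time $2^{O(rc)}n^{O(1)}$ whenever $n\ge r^Cc$, with absolute implied constants. The exponent $rc$ is optimal under the Exponential Time Hypothesis. The problem has a kernel with at most $r^Cc$ vertices, and it is \texttt{NP}-complete for $c=3$ when $r$ is part of the input.

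The algorithm rests on a characterization of the graphs that have a $K_r$-factor. This characterization also proves the Chen--Lih--Wu conjecture for large graphs of maximum degree at least $n^{1-\gamma}$, for an absolute constant $\gamma>0$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r$-factor} of a graph is a partition of its vertex set into $r$-cliques. For $r=2$ one can be found in polynomial time~\cite{Edm}, while for each $r\ge3$ it is \texttt{NP}-complete to decide whether one exists~\cite{HK}. A large minimum degree removes the difficulty, by a theorem of Hajnal and Szemer\'edi. We state it in the algorithmic form due to Kierstead, Kostochka, Mydlarz and Szemer\'edi; see~\cite{DeB} for a recent short proof. A proper coloring is \emph{equitable} if the sizes of its classes differ by at most one.

\begin{theorem}[\cite{HS,KKMS}]\label{thm:HS}
Every graph with maximum degree less than $k$ has an equitable $k$-coloring, and one can be found in polynomial time.
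\end{theorem}

Passing to the complement, an $n$-vertex graph $G$ with $r\mid n$ and $\delta(G)\ge(1-1/r)n$ has a $K_r$-factor. In the spirit of parameterization below a guarantee~\cite{MRS}, one can ask how the difficulty returns as the minimum degree drops.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
$K_r$-\textsc{Factor Below the Threshold}\\
\textbf{Input:} Integers $r\ge3$, $c\ge1$ and an $n$-vertex graph $G$ with $r\mid n$ and $\delta(G)\ge(1-1/r)n-c$.\\
\textbf{Task:} Find a $K_r$-factor of $G$, or report correctly that there is none.}}
\end{center}

Gan, Han and Hu~\cite{GHH} treated $r$ as a constant and solved this problem in time $2^{O(c^{r^{r+4}})}n^{O(1)}$, and in time $2^{O(c)}n^{O(1)}$ for $r=3$. Their implied constants, including the exponent of $n$, depend on $r$. They asked whether the second bound holds for every $r$. Our main result answers this question and allows $r$ to be part of the input. \emph{From now on all implied constants are absolute.}

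\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a deterministic algorithm that solves $K_r$-\textsc{Factor Below the Threshold} in time
\[
2^{O(rc)}\,n^{O(1)}\quad\text{if } n\ge r^Cc,
\]
and in time $2^{O(r^Cc)}$ otherwise. In particular, the running time is single-exponential in $c$ for every fixed $r$, and it is polynomial whenever $rc=O(\log n)$.
\end{theorem}

The exponent $rc$ cannot be improved in either variable, assuming the Exponential Time Hypothesis (ETH) of Impagliazzo and Paturi~\cite{IP}.

\begin{theorem}\label{thm:hard}
Fix a positive integer $a$, and consider only instances with $n\ge(rc)^a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Deciding whether $G$ has a $K_r$-factor is \texttt{NP}-complete for $c=3$.
\item Unless ETH fails, it cannot be decided in time $2^{o(rc)}n^{O(1)}$. This remains true if $r\ge3$ is fixed, and also if $c\ge3$ is fixed.
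\end{enumerate}
\end{theorem}

Thus the problem is not fixed-parameter tractable in $c$ alone unless $\texttt{P}=\texttt{NP}$, even when $r$ is a small power of $n$. For fixed $r$, the next result gives a kernel with linearly many vertices.

\begin{theorem}\label{thm:kernel}
Given an instance $(r,c,G)$, one can compute in time $n^{O(1)}$ a graph on at most $r^Cc$ vertices that has a $K_r$-factor if and only if $G$ has one.
\end{theorem}

These results translate to equitable colorings. If $H$ has $n\ge k$ vertices, put $r=\max\{3,\lceil n/k\rceil\}$. We can bring the order of $H$ to $rk$ by adding a disjoint clique of order less than $k$ and, if necessary, copies of $K_k$. This does not affect equitable $k$-colorability. Applying Theorem~\ref{thm:main} to the complement gives the following.

\begin{corollary}
Let $H$, $k$ and $r$ be as above, with $\Delta(H)<k+c$ and $k\ge r^Cc$. An equitable $k$-coloring of $H$ can be found or ruled out in time $2^{O(rc)}n^{O(1)}$.
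\end{corollary}

Chen, Lih and Wu~\cite{CLW} conjectured that, for $k\ge3$, the only connected graphs of maximum degree at most $k$ without an equitable $k$-coloring are $K_{k+1}$ and, for odd $k$, the graph $K_{k,k}$. The case $c=1$ of our characterization confirms this in a polynomial range.

\begin{theorem}\label{thm:CLW}
There are $\gamma>0$ and $n_0$ such that the following holds for $n\ge n_0$ and $k\ge n^{1-\gamma}$. Every $n$-vertex graph $H$ with $\Delta(H)\le k$ has an equitable $k$-coloring, unless $H$ contains $K_{k+1}$, or $k$ is odd and $H$ contains $K_{k,k}$.
\end{theorem}

\subsection{Related work}
K\"uhn and Osthus~\cite{KO} proved that for fixed $r$ the problem is \texttt{NP}-complete when $c$ is linear in $n$, and it is noted in~\cite{GHH} that their proof covers $c=n^{\eps}$. For Hamilton cycles in graphs of minimum degree $n/2-c$, Jansen, Kozma and Nederlof~\cite{JKN} obtained the running time $2^{O(c)}n^{O(1)}$. See~\cite{FGSS} for long cycles and~\cite{HaKe} for matchings in hypergraphs.

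Kierstead and Kostochka~\cite{KK} proved the Chen--Lih--Wu conjecture for $k\ge n/4$. Cheng, Li, Sun and Wang~\cite{CLSW} proved it, in a stronger Ore-type form, for $k\ge\alpha n$, where $\alpha>0$ is fixed and $n$ is large. As far as we know, this was the widest range known for general graphs. Ordinary $k$-colorings of graphs whose maximum degree is slightly above $k$ were studied in~\cite{EHK,MR}.

\subsection{Proof ideas}
We work in the complement $H$ of $G$ and put $k=n/r$. Like Gan, Han and Hu, we separate the almost-cliques of order about $k$ from a non-extremal remainder. We then single out the \emph{rigid} almost-cliques, each of which is a clique together with $O(rc)$ further vertices. Apart from one parity obstruction, which already appears in~\cite{GHH}, our characterization (Theorem~\ref{thm:char}) reads as follows.
\begin{quote}
\emph{$G$ has a $K_r$-factor if and only if the disjoint union of the rigid almost-cliques has a proper $k$-coloring in which no class has more than $r$ vertices.}
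\end{quote}
The edges between different almost-cliques play no role in this condition, and it can be tested by dynamic programming. This replaces the slack lemma and the color-coding of~\cite{GHH}.

To let $r$ grow, we need a non-extremal theorem with polynomial bounds, so we avoid the regularity lemma. We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Removing absorbers damages the degree condition, and we repair the damage by removing further independent sets with them. Theorem~\ref{thm:HS} then covers almost everything that remains. The further sets are chosen greedily along an ordering of the vertices, as in the construction of fractional matchings by Keevash and Mycroft~\cite{KM}. The ordering comes from the quadratic potential in Blackwell's approachability theorem~\cite{Bla}.

\subsection{Sharpness of the result}
By Theorem~\ref{thm:hard}, the first bound in Theorem~\ref{thm:main} is optimal under ETH, up to the constants. For $n<r^Cc$ we use exhaustive search, and we do not know whether $2^{O(rc)}n^{O(1)}$ is possible there. Our constant $C$ is very large, and we have not tried to reduce it.

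\subsection*{Notation}
We write $[s]=\{1,\dots,s\}$ and $x^+=\max\{x,0\}$. The closed neighborhood of a vertex $v$ is $N[v]$, and $N[I]=\bigcup_{v\in I}N[v]$. A \emph{non-edge} is a pair of distinct non-adjacent vertices, and $\bar e(U)$ is the number of non-edges inside $U$. Colorings are proper and may have empty classes. A graph \emph{has two odd components} if it has exactly two components and both have odd order.

\section{Non-extremal case}

For fixed $\rho\ge3$ and $L$, with unspecified bounds, the following statement is the non-extremal theorem of~\cite{GHH}.

\begin{theorem}[Non-extremal case]\label{thm:nonext}
There is $L_0$ such that the following holds for all integers $L\ge L_0$, $1\le\rho\le L$ and $k\ge L^{80}$. Let $F$ be a graph on $\rho k$ vertices in which $|N[v]|\le(1+L^{-25})k$ for every $v$, and every set of $k$ vertices spans at least $k^2/L$ non-edges. Then an equitable $k$-coloring of $F$ can be found in time $k^{O(1)}$, unless $\rho=2$ and $\overline F$ has two odd components.
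\end{theorem}

In Sections 2--4 we fix such a graph $F$ and write $V=V(F)$ and $n=\rho k$. A \emph{tile} is an independent set of size $\rho$. The degree condition gives
\begin{equation}\label{eq:free}
|V\setminus(X\cup N[I])|\ge\Big(\rho-|I|-\frac1{2L}\Big)k\qquad\text{if } |I|\le\rho \text{ and } |X|\le \frac{k}{4L}.
\end{equation}
In particular, an independent set of size less than $\rho$ extends greedily to a tile without using vertices of $X$. Adding a vertex to a set of fewer than $k$ vertices creates fewer than $k$ non-edges, so
\begin{equation}\label{eq:nonedges}
\bar e(U)\ge\frac{k^2}{2L}\qquad\text{if } |U|\ge\Big(1-\frac1{2L}\Big)k.
\end{equation}
Put $q=(L^5+1)\rho-1\le2L^6$ and $\ell=\lceil k/L^{22}\rceil$.

\begin{definition}[Absorber]
An \emph{absorber} is a set $A$ of $q$ vertices, together with a partition of $A\cup\{u\}$ into tiles for all but at most $e^{-L}n$ vertices $u\notin A$. We say that $A$ \emph{absorbs} the vertices $u$ for which a partition is given.
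\end{definition}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $\rho\ge3$. Given $X\subseteq V$ with $|X|\le k/(5L)$, we can find an absorber disjoint from $X$ in polynomial time.
\end{lemma}

\begin{lemma}[Almost cover]\label{lem:cover}
Let $\rho\ge3$. In polynomial time we can partition $V$ into $\ell$ absorbers, some tiles, and a set of $\ell$ vertices each of which is absorbed by at least $\ell/2$ of the absorbers.
\end{lemma}

These lemmas are proved in Sections 3 and 4.

\begin{proof}[Proof of Theorem~\ref{thm:nonext}]
The case $\rho=1$ is trivial. For $\rho\ge3$ apply Lemma~\ref{lem:cover}, and join each of the $\ell$ remaining vertices to the absorbers that absorb it. Since $e^{-L}n\le\ell/2$, this bipartite graph has minimum degree at least $\ell/2$. By Hall's theorem it has a perfect matching, which gives a partition of $V$ into tiles.

For $\rho=2$ we need a perfect matching of $\overline F$, and we argue as in~\cite{GHH}. Suppose that there is none. By Tutte's theorem and parity, there is a set $X$ such that $\overline F-X$ has at least $|X|+2$ odd components. A vertex in the smallest of them shows that
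\[
(1-L^{-25})k\le\delta(\overline F)\le|X|+\frac{2k}{|X|+2}.
\]
If $X\ne\emptyset$, this gives first $|X|\ge k/4$ and then $|X|\ge(1-L^{-25})k-8$. Taking one vertex from each odd component now yields a clique of $F$ that contradicts~\eqref{eq:nonedges}. So $X=\emptyset$. By its minimum degree, $\overline F$ has at most two components, and hence it has two odd components.
\end{proof}

\section{Absorbing lemma}

Say that a set $T$ \emph{serves} a vertex $u$ if $T\cap N[u]=\emptyset$.

\begin{lemma}\label{lem:conn}
Let $\rho\ge3$, $x\in V$ and $U,X\subseteq V$, with $|X|\le k/(4L)$. In polynomial time we can find an independent set $T\subseteq V\setminus X$ of size $\rho-1$ that serves $x$ and at least $|U|/L^4$ vertices of $U$.
\end{lemma}

\begin{proof}
We first choose $t_1,\dots,t_{\rho-3}$ in turn. The candidates for $t_i$ are the vertices outside $X\cup N[\{x,t_1,\dots,t_{i-1}\}]$. By~\eqref{eq:free} there are at least $(\rho-i-1)(1+L^{-25})k$ of them. So each $N[u]$ contains at most a fraction $1/(\rho-i-1)$ of the candidates. By averaging, we can choose $t_i$ so that at most this fraction of the vertices of $U$ served so far cease to be served. Then $\{t_1,\dots,t_{\rho-3}\}$ serves a set $U'\subseteq U$ with
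\[
|U'|\ge|U|\prod_{i=1}^{\rho-3}\frac{\rho-i-2}{\rho-i-1}=\frac{|U|}{\rho-2}.
\]
For each $u\in U'$, by~\eqref{eq:free} and~\eqref{eq:nonedges}, at least $k^2/(2L)$ non-edges avoid $X\cup N[\{u,x,t_1,\dots,t_{\rho-3}\}]$. There are at most $\rho^2k^2/2$ pairs of vertices. So some non-edge avoiding $X\cup N[\{x,t_1,\dots,t_{\rho-3}\}]$ serves at least $|U'|/(L\rho^2)\ge|U|/L^4$ vertices of $U'$. This non-edge completes $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
All choices avoid $X$ and the vertices chosen earlier, which together number at most $k/(4L)$. Choose an independent set $T_0$ of size $\rho-1$. For $j=1,\dots,L^5$, choose $x_j\notin N[T_0]$ by~\eqref{eq:free}. Then obtain $T_j$ from Lemma~\ref{lem:conn}, with $x=x_j$ and with $U$ the set of vertices served by none of $T_1,\dots,T_{j-1}$.

Let $A$ consist of all the $q$ chosen vertices. At most $(1-L^{-4})^{L^5}n\le e^{-L}n$ vertices are served by no $T_j$ with $j\ge1$. If $T_j$ serves $u\notin A$, then $A\cup\{u\}$ is partitioned into the tiles $T_j\cup\{u\}$, $T_0\cup\{x_j\}$, and $T_i\cup\{x_i\}$ for $i\ne0,j$.
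\end{proof}

\section{Almost cover}

Assume that $\rho\ge3$, and put
\[
m=16Lq,\qquad b=q+m\rho\le L^9,\qquad z=2k/L^{12}.
\]
We first show that, for any weighting of the vertices, an absorber can be supplemented by tiles so that their union has almost its fair share of the weight.

\begin{lemma}\label{lem:round}
Given $Z\subseteq V$ with $|Z|\le k/L^{12}$ and a weight function $w:V\to\mathbb Q_{\ge0}$, we can find in polynomial time a set $R\subseteq V\setminus Z$ that is the disjoint union of one absorber and $m$ tiles, and satisfies
\[
w(R)\ge\frac bn\big(w(V)-z\max_v w(v)\big).
\]
\end{lemma}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ by non-increasing weight. Let $V_t=\{v_i:i\le t\}$ and $\lambda=\lceil k/(8L)\rceil$. By Lemma~\ref{lem:abs}, choose an absorber inside $V_{n-\lambda}\setminus Z$.

We build the $m$ tiles one after another. A vertex is \emph{available} if it is outside $Z$, has not been used, and has no neighbor in the tile under construction. When this tile has $i-1$ vertices, at most $(i-1)k+z-1$ vertices are unavailable. So the first available vertex lies in $V_{(i-1)k+z}$.

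A \emph{plain} tile is built by always taking the first available vertex. For $j\in[\rho-1]$, a tile \emph{of type $j$} is built in the same way, except that its $j$th and $(j+1)$st vertices are chosen together, as a non-edge among the available vertices of $V_{jk-\lambda}$. There are at least $k-\lambda-z$ such vertices, so~\eqref{eq:nonedges} provides this non-edge. We have two properties.
\begin{itemize}
\item For $i\in[\rho]$, a tile that is not of type $i$ has at least $i$ vertices in $V_{(i-1)k+z}$.
\item A tile of type $j$ has at least $j+1$ vertices in $V_{jk-\lambda}$.
\end{itemize}
Take $q$ tiles of each type, and let the others be plain. We claim that
\begin{equation}\label{eq:prefix}
|R\cap V_t|\ge\frac bn(t-z)\qquad\text{for all } t\in[n].
\end{equation}
This is trivial for $t<z$, and for $t\ge n-\lambda$ we have $R\subseteq V_t$. For the other values of $t$, note that the right-hand side is at most $q+m(t-z)/k$.

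Suppose that $(j-1)k+z\le t<jk-\lambda$ for some $j\in[\rho]$. Then the left-hand side is at least $mj-q$, and the right-hand side is at most $q+mj-m\lambda/k\le mj-q$. Otherwise $jk-\lambda\le t<jk+z$ for some $j\in[\rho-1]$. Then the left-hand side is at least $mj+q$, and the right-hand side is at most $q+mj$. This proves~\eqref{eq:prefix}.

Finally, multiply~\eqref{eq:prefix} by $w(v_t)-w(v_{t+1})\ge0$, where $w(v_{n+1})=0$, and sum over $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We apply Lemma~\ref{lem:round} in $\ell$ rounds, with $Z$ the union of the sets found so far. This is allowed since $\ell b\le k/L^{12}$. Each vertex $v$ has a counter $\Lambda_v$, initially zero. A round uses the weights $w(x)=\sum_{v\in N[x]}\Lambda_v^+$. When it has produced $R$, we add
\[
D_v=\frac bn\big(|N[v]|-z\big)-|R\cap N[v]|
\]
to $\Lambda_v$. Since $\max w\le\sum_v\Lambda_v^+$, the inequality of Lemma~\ref{lem:round} gives $\sum_v\Lambda_v^+D_v\le0$ for the counters before the update. Moreover $|D_v|\le2b$ and $((\Lambda_v+D_v)^+)^2\le(\Lambda_v^++D_v)^2$. Hence each round increases $\sum_v(\Lambda_v^+)^2$ by at most $4b^2n$.

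Let $Z$ be the union of all $\ell$ sets, and put $\tau=\ell/L^3\ge k/L^{25}$. Call $v\notin Z$ \emph{bad} if $\Lambda_v>\tau$, or if fewer than $\ell/2$ of the absorbers absorb $v$. The number of bad vertices is at most
\[
\frac{4b^2n\ell}{\tau^2}+2e^{-L}n\le4L^{47}+2e^{-L}n\le\tau .
\]
Using~\eqref{eq:free}, cover them greedily by at most $\tau$ disjoint tiles outside $Z$. Let $V'$ be the set of vertices still uncovered, and $n'=|V'|$. Since $b\equiv-1\pmod\rho$, we have $n'\equiv\ell\pmod\rho$.

For every $v$ we have $|N[v]\cap Z|=\frac{|Z|}n(|N[v]|-z)-\Lambda_v$. Therefore each $v\in V'$ satisfies
\[
|N[v]\cap V'|\le\Big(1-\frac{|Z|}n\Big)|N[v]|+\frac{|Z|z}n+\tau
\le\frac{n-|Z|}\rho+3\tau\le\frac{n'}\rho+4\tau ,
\]
where we used $L^{-25}k\le\tau$ and $|Z|z/n\le\tau$. By Theorem~\ref{thm:HS}, $F[V']$ has an equitable coloring with $K=\lceil n'/\rho+4\tau\rceil$ colors. No class has more than $\rho$ vertices, so the number of classes that are tiles is at least
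\[
n'-(\rho-1)K\ge\frac{n'}\rho-5\rho\tau\ge\frac{n'-\ell}\rho .
\]
Keep exactly $(n'-\ell)/\rho$ of these tiles. This leaves $\ell$ vertices, none of which is bad.
\end{proof}

\section{Preparation for the extremal case}

We return to an instance $(r,c,G)$. Let $H=\overline G$ and $k=n/r$. Unless we say otherwise, adjacency refers to $H$. Thus $|N[v]|\le k+c$ for every $v$, and we seek a partition of $V(H)$ into independent $r$-sets. Let $M=M_0r$, where $M_0$ is a sufficiently large absolute constant, and put
\[
\theta=M^{-2},\qquad\zeta=M^{-4},\qquad\eta=M^{-17},\qquad\eps=M^{-20},\qquad\beta=M^{-600}.
\]
Throughout Sections 5 and 6 we assume that
\begin{equation}\label{eq:large}
k\ge M^{10^5}c .
\end{equation}
We choose the absolute constant $C$ so that $n\ge r^Cc$ implies~\eqref{eq:large} for all $r\ge3$.

\subsection{The partition}
The next lemma is a simple form of Reed's decomposition into dense sets and sparse vertices~\cite{Reed}.

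\begin{lemma}\label{lem:part}
In polynomial time we can partition $V(H)$ into sets $A_1,\dots,A_s,S$, with $0\le s\le r$, such that the following hold for every $i\in[s]$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\big||A_i|-k\big|\le\eta k$.
\item\label{A2} Each vertex of $A_i$ has at most $2\theta k$ non-neighbors in $A_i$ and at most $2\theta k$ neighbors outside $A_i$.
\item\label{A3} Each vertex outside $A_i$ has at most $(1-\theta/2)k$ neighbors in $A_i$.
\item\label{A4} At most $\eta k^2$ edges leave $A_i$.
\item\label{A5} Every $W\subseteq S$ with $|W|\ge(1-\eps/10)k$ has $\bar e(W)\ge\eps k^2/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S=V(H)$. While there is $v\in S$ such that $U=N[v]\cap S$ satisfies $|U|\ge(1-\eps)k$ and $\bar e(U)\le\eps k^2$, remove from $S$ the set
\[
A=\{x\in S:|N[x]\cap U|\ge(1-\theta)k\}
\]
and make it the next $A_i$.

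The number of edges leaving $U$ is at most $|U|(k+c-|U|)+2\bar e(U)\le5\eps k^2$. Hence $|A\setminus U|\le6\eps k$. Each vertex of $U\setminus A$ lies in more than $(\theta-\eps)k$ non-edges of $U$, so $|U\setminus A|\le3\eps k/\theta$. Thus $|A\triangle U|\le4M^{-18}k$. This gives \ref{A1}, \ref{A2} and \ref{A4}, and it gives \ref{A3} for the vertices that are still in $S$. For the vertices removed earlier, \ref{A3} follows from \ref{A2}. Also $s\le r$, since $(r+1)(1-\eta)>r$.

Suppose that $W$ violates \ref{A5} when the process stops. Some $v\in W$ lies in at most $\eps k/4$ non-edges of $W$. Then $U=N[v]\cap S$ has at least $(1-0.35\eps)k$ vertices in $W$, and so at most $0.4\eps k$ vertices outside $W$. Hence $\bar e(U)\le\eps k^2/10+0.4\eps k(k+c)\le\eps k^2$, and the process would not have stopped.
\end{proof}

We fix this partition and call $A_1,\dots,A_s$ the \emph{parts}. Put
\[
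\rho=r-s,\qquad t_i=|A_i|-k,\qquad\text{so that}\qquad|S|=\rho k-\sum_{i\in[s]}t_i .
\]

\subsection{Rigid parts and admissible colorings}
Let $\nu_i$ be the maximum number of disjoint non-edges in $A_i$. Let $X_i$ be the vertex set of a maximum family of this kind, found by the algorithm of Edmonds~\cite{Edm}. Then $B_i=A_i\setminus X_i$ is a clique.

\begin{definition}
The part $A_i$ is \emph{rigid} if $\nu_i\le t_i+2rc$, and \emph{loose} otherwise. Let $I$ be the set of indices of the rigid parts. Let $H^\circ$ be the disjoint union of the graphs $H[A_i]$ for $i\in I$, with no edges between different parts.
\end{definition}

\begin{lemma}\label{lem:rigid}
If $A_i$ is rigid, then $-2rc\le t_i\le3c/2$, $\nu_i\le3rc$, $|X_i|\le6rc$ and $|B_i|\ge k-5rc$.
\end{lemma}

\begin{proof}
By \ref{A1} we have $\nu_i\le\eta k+2rc$, so $|B_i|\ge k/2$. Each vertex of $B_i$ has at least $t_i-c$ non-neighbors in $A_i$, all of them in $X_i$. Counting the non-edges between $B_i$ and $X_i$ with \ref{A2}, we get $t_i-c\le8\theta\nu_i\le8\theta(t_i+2rc)$. Hence $t_i\le3c/2$. The other bounds follow from $0\le\nu_i\le t_i+2rc$ and $|B_i|=k+t_i-2\nu_i$.
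\end{proof}

\begin{definition}\label{def:adm}
We call $H$ \emph{split} if $\rho=2$, all parts are rigid, and $G[S]$ has two odd components. A $k$-coloring of $H^\circ$ is \emph{admissible} if every class has at most $r$ vertices and, in the case that $H$ is split, some class has size not congruent to $r$ modulo $2$.
\end{definition}

\begin{lemma}\label{lem:dp}
An admissible coloring can be found or ruled out in time $2^{O(rc)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Relabel so that $I=\{1,\dots,|I|\}$. We may assume that $|B_i|\le k$ for all $i\in I$, since otherwise $H^\circ$ has no $k$-coloring. Up to the names of the colors, a $k$-coloring of $H[A_i]$ is a sequence $W_1,\dots,W_k$ of disjoint independent sets covering $A_i$, in which $W_a$ consists of a subset of $X_i$ and, if $a\le|B_i|$, the $a$th vertex of $B_i$. Every initial segment of such a sequence, even one that cannot be completed, satisfies
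\begin{equation}\label{eq:dev}
\sum_a\big||W_a|-1\big|\le|X_i|+k-|B_i|\le11rc .
\end{equation}

We color $A_1,A_2,\dots$ in turn. Within $A_i$ we choose $W_1,W_2,\dots$ in turn, and give each a color that has not yet been given to a set in this sequence. After $W_a$ has been chosen, the \emph{state} consists of:
\begin{itemize}
\item the indices $i$ and $a$, and the subset of $X_i$ covered so far;
\item the multiset of current class sizes of the $a$ colors given to $W_1,\dots,W_a$;
\item the multiset of current class sizes of the other $k-a$ colors.
\end{itemize}
For $a=k$ we require that all of $X_i$ be covered. A step is specified by a subset of $X_i$ and an entry of the second multiset. So the possible next states depend only on the current state, and there are at most $2^{6rc}k$ of them. The final state determines whether the coloring is admissible.

Subtract $i$ from the entries of the first multiset and $i-1$ from those of the second. By~\eqref{eq:dev}, the absolute values of the resulting numbers sum to at most $11r^2c$. Each multiset is therefore described by two partitions of integers not exceeding $11r^2c$. An integer $x$ has at most $e^{\pi\sqrt{2x/3}}$ partitions, so there are at most $n2^{6rc}2^{O(r\sqrt c)}$ states. A search through the states proves the lemma.
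\end{proof}

\subsection{Schemes}
We next record the way in which a coloring differs from one that uses every color exactly once on every part.

\begin{definition}[Scheme]\label{def:scheme}
Let $P\subseteq[s]$. A \emph{scheme on $P$} is a family $\cQ$ of disjoint independent sets, called \emph{groups}, together with a set $J(Q)$ for each group $Q$. Each group $Q$ has at least two vertices and lies in a part $A_j$ with $j\in P$, and $J(Q)\subseteq P\setminus\{j\}$. We require that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $d(Q):=|Q|-1-|J(Q)|$ satisfies $0\le d(Q)\le r-|P|$ for every group $Q$;
\item\label{S2} $u_i:=\sum_{Q\subseteq A_i}(|Q|-1)-|\{Q:i\in J(Q)\}|-t_i\ge0$ for every $i\in P$.
\end{enumerate}
Put $u=\sum_{i\in P}u_i$. The scheme is \emph{odd} if $u>0$ or some group has $d(Q)=1$.
\end{definition}

By \ref{S1}, every group has at most $r$ vertices. Summing the definition of $u_i$ gives
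\begin{equation}\label{eq:sum}
u=\sum_{Q\in\cQ}d(Q)-\sum_{i\in P}t_i .
\end{equation}
When $|\cQ|+u\le k$, a scheme prescribes a \emph{layout} for $k$ colors. Each color $a$ \emph{visits} some of the parts indexed by $P$, and has a \emph{demand} $\sigma_a$.
\begin{itemize}
\item Each group $Q\subseteq A_j$ has its own color. This color visits the parts indexed by $P\setminus(J(Q)\cup\{j\})$ and has demand $r-|P|-d(Q)$.
\item For each $i\in P$ there are $u_i$ \emph{hole} colors. They visit the parts indexed by $P\setminus\{i\}$ and have demand $r-|P|+1$.
\item The other colors are \emph{ordinary}. They visit all parts indexed by $P$ and have demand $r-|P|$.
\end{itemize}
Suppose that each color $a$ receives its group (if it has one), one vertex from each part it visits, and $\sigma_a$ vertices from outside the parts indexed by $P$. Then it receives exactly $r$ vertices. The supplies match these requirements. By the definition of $u_i$, the number of colors visiting $A_i$ equals the number of vertices of $A_i$ that lie in no group. By~\eqref{eq:sum}, $\sum_a\sigma_a=(r-|P|)k-\sum_{i\in P}t_i$, which is the number of vertices outside the parts indexed by $P$.

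\begin{lemma}\label{lem:scheme1}
An admissible coloring yields, in polynomial time, a scheme on $I$ with at most $3r^2c$ groups and $u\le5r^2c$. The scheme is odd if $H$ is split.
\end{lemma}

\begin{proof}
Take as groups the intersections of color classes with parts that have at least two vertices. There are at most $\nu_i\le3rc$ of them in $A_i$. For a class $V_a$, let $O_a$ be the set of $i\in I$ with $V_a\cap A_i=\emptyset$. Then
\[
|V_a|-|I|=\sum_{Q\subseteq V_a}(|Q|-1)-|O_a| .
\]
Distribute as many elements of $O_a$ as possible among the sets $J(Q)$ with $Q\subseteq V_a$, using each element at most once and keeping $|J(Q)|\le|Q|-1$. Then $\sum_{Q\subseteq V_a}d(Q)=(|V_a|-|I|)^+$, which gives \ref{S1}. Exactly $(|I|-|V_a|)^+$ elements of $O_a$ are left over.

Since $t_i=\sum_{Q\subseteq A_i}(|Q|-1)-|\{a:i\in O_a\}|$, the number $u_i$ counts the classes in which $i$ is left over. Hence $0\le u_i\le k-|B_i|\le5rc$. If $H$ is split, then $|I|=r-2$, and for some class the number $|V_a|-|I|$ is odd and at most $2$. If it equals $1$, some group has $d(Q)=1$. If it is negative, then $u>0$.
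\end{proof}

\begin{lemma}\label{lem:scheme2}
An admissible coloring yields, in polynomial time, a scheme on $[s]$ in which at most $4r^2c$ groups are designated as \emph{early}, and the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} There are at most $M^{-16}k$ groups, and $u\le M^{-16}k$.
\item\label{B2} Every group that is not early has $d(Q)\le1$, and has $d(Q)=0$ if $u>0$.
\item\label{B3} If $\rho=2$ and $G[S]$ has two odd components, then the scheme is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the scheme of Lemma~\ref{lem:scheme1}, and call its groups early. If $I=[s]$, this scheme is as required. Otherwise we modify it in four steps.

\emph{Step 1.} While some $A_i$ with $u_i>0$ contains a group $Q$, delete a vertex from $Q$. If $d(Q)$ was $0$, also delete an element of $J(Q)$. Discard $Q$ if only one vertex remains, in which case $J(Q)$ is empty. This preserves \ref{S1} and \ref{S2}. At the end, each $i\in I$ has $u_i=0$ or has no group in $A_i$, and in both cases $u_i+t_i\le t_i^+$. By~\eqref{eq:sum} and Lemma~\ref{lem:rigid},
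\[
\sum_Qd(Q)=\sum_{i\in I}(u_i+t_i)\le\tfrac32rc .
\]

\emph{Step 2.} For every group with $d(Q)>\rho$, add indices of loose parts to $J(Q)$ until $d(Q)=\rho$. This is possible since $d(Q)\le r-|I|=\rho+(s-|I|)$. The index of a loose part $A_i$ is used $h_i\le\frac32rc$ times, so $\nu_i>t_i+h_i$. Choose $(t_i+h_i)^+$ disjoint non-edges in $A_i$, and make them new groups, which are not early, with $J(Q)=\emptyset$. Now \ref{S2} holds on $[s]$, and $u_i=0$ for every part containing a new group.

\emph{Step 3.} While some new group has $J(Q)=\emptyset$ and some $u_j$ is positive, set $J(Q)=\{j\}$. Afterwards \ref{B2} holds. To verify \ref{S1} for $P=[s]$, it remains to exclude a new group with $d(Q)=1$ when $\rho=0$. Such a group would force $u=0$, and then~\eqref{eq:sum} would give $|S|=-\sum_it_i=-\sum_Qd(Q)<0$.

\emph{Step 4.} Suppose that $\rho=2$ and the scheme is not odd. Then some loose part has $t_i+h_i\ge0$, since otherwise there would be no new groups and $u$ would be positive. As $\nu_i>t_i+h_i$, we may assume that a spare non-edge of this part was set aside in Step 2. Add it as an early group with $J(Q)=\emptyset$. The scheme is now odd. Property \ref{B2} still holds, because all other groups had $d(Q)\ne1$.

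There are at most $3r^2c+1$ early groups and at most $r(\eta k+2rc)$ others. With~\eqref{eq:sum} and \ref{A1}, this gives \ref{B1}.
\end{proof}

\section{Extremal case}

We can now state the characterization. It also covers the case $s=0$.

\begin{theorem}[Characterization]\label{thm:char}
Assume~\eqref{eq:large}. Then $G$ has a $K_r$-factor if and only if $H^\circ$ has an admissible coloring. Given an admissible coloring, a $K_r$-factor can be found in time $n^{O(1)}$.
\end{theorem}

A $K_r$-factor of $G$ restricts to a $k$-coloring of $H^\circ$ with classes of size at most $r$. Suppose that $H$ is split. Each clique of the factor meets at most one component of $G[S]$, so some clique contains an odd number of vertices of $S$. Hence the coloring is admissible.

For the converse, fix the scheme given by Lemma~\ref{lem:scheme2}, together with its layout. We first color $S$, and then the parts one at a time.

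\subsection{An auxiliary graph}
We must prevent a color class from being adjacent to almost all of a part that it has yet to visit. Let $A_i'$ be the set of vertices of $A_i$ that lie in no group. Contract every group to a single vertex, adjacent to all neighbors of its members, and regard this vertex as lying in the same part as the group. Call a vertex of the contracted graph \emph{heavy} if, for some $i$, it lies outside $A_i$ and has at least $\zeta k$ neighbors in $A_i'$. By \ref{A4}, the set $Y$ of heavy vertices satisfies
\[
|Y|\le r\eta k/\zeta\le M^{-12}k .
\]
Let $H'$ be obtained from the contracted graph by making $Y$ a clique. It has the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} A group has at most $2r\theta k+|Y|\le k/10$ neighbors outside its own part.
\item\label{H2} For $x\in S$ we have $|N_{H'}[x]\cap(S\cup\cQ)|\le k+c$. If $x$ is heavy, this number is at most $k+c-\zeta k+|Y|\le(1-\zeta/2)k$.
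\item\label{H3} Every $W\subseteq S$ with $|W|\ge(1-\eps/10)k$ spans at least $\eps k^2/10-|Y|^2\ge\eps k^2/20$ non-edges.
\end{enumerate}
In the next two subsections adjacency refers to $H'$.

\subsection{Coloring the remainder}

\begin{lemma}\label{lem:S}
In polynomial time we can partition $S$ into independent sets $S_a$, one for each color, such that $|S_a|=\sigma_a$, and no vertex of $S_a$ is adjacent to the group of color $a$ if there is one.
\end{lemma}

\begin{proof}
If $\rho=0$, the hole colors have demand $1$ and all other colors have demand $0$, so there is nothing to prove. Let $\rho\ge1$.

Call a color \emph{early} if it belongs to an early group, or if it is a hole color and $u\le\beta k$. There are at most $2\beta k$ early colors, and at most $4r^2c$ if $u>\beta k$. We choose their sets $S_a$ first, disjointly.

The color of a group has demand at most $\rho$. Since $|S|\ge\rho k-r\eta k$, its set can be chosen greedily by \ref{H1} and \ref{H2}. A hole color has demand $\rho+1$. If there is one, then $u>0$, so \ref{B2} and~\eqref{eq:sum} give $|S|\ge\rho k-4r^3c$. After $\rho-1$ vertices have been chosen greedily, at least $(1-\eps/10)k$ unused vertices of $S$ lie outside their closed neighborhoods. By \ref{H3}, a non-edge among these completes $S_a$.

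Let $S'$ be the uncovered part of $S$, and let $k'$ be the number of colors that are not early. Let $T$ be the set of groups with $d(Q)=1$ that are not early.

\smallskip\noindent\textbf{Case 1: $u>\beta k$.}
Here $T=\emptyset$ by \ref{B2}, and $|S'|=\rho k'+u$. Let $F$ be the disjoint union of $H'[S']$ and a clique of order $k'-u$. It has $(\rho+1)k'$ vertices, its closed neighborhoods have size at most $k+c\le k'+5r^2c$, and $\overline F$ is connected.

Consider a set of $k'$ vertices of $F$, of which $j$ lie in the added clique. If $j\le\eps k/20$, the set spans at least $\eps k^2/20$ non-edges by \ref{H3}. Otherwise both $j$ and $k'-j\ge u$ exceed $\beta k$, and the set spans at least $j(k'-j)\ge\beta kk'/2$ non-edges. By~\eqref{eq:large}, Theorem~\ref{thm:nonext} applies with $L=M^{602}$, with $k'$ in place of $k$ and $\rho+1$ in place of $\rho$. Deleting the added clique from the resulting coloring, we partition $S'$ into $u$ independent sets of size $\rho+1$ and $k'-u$ of size $\rho$. The larger sets go to the hole colors.

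\smallskip\noindent\textbf{Case 2: $u\le\beta k$.}
Let $F$ be obtained from $H'[S'\cup T]$ by making $T$ a clique. It has $\rho k'$ vertices. Its closed neighborhoods have size at most $k+c\le k'+3\beta k$, and those of vertices in $T$ have size at most $k/5$.

Consider a set of $k'$ vertices of $F$. If at most $\eps k/20$ of them lie in $T$, then \ref{H3} applies. Otherwise, each of its vertices in $T$ lies in at least $k/2$ of its non-edges. In both cases it spans at least $\eps k^2/80$ non-edges. So $F$ satisfies the hypotheses of Theorem~\ref{thm:nonext} with $L=M^{21}$ and with $k'$ in place of $k$. Suppose for now that the exception in that theorem does not occur. Each group in $T$ then lies in its own class, and the other $\rho-1$ vertices of this class form the set $S_a$ for its color.

\smallskip
In both cases we are left with at least $k/2$ independent sets of size $\rho$. They are to be given to the ordinary colors and to the remaining groups, which have $d(Q)=0$. By \ref{H1} and \ref{B1}, we can greedily give each of these groups a set containing none of its neighbors. The other sets go to the ordinary colors.

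\smallskip\noindent\textbf{The exception.}
It remains to consider Case 2 when $\rho=2$ and $\overline F$ has two odd components $P_1$ and $P_2$. We show how to choose the sets of the early colors again so that this does not happen.

All edges between $P_1$ and $P_2$ are present in $F$. Hence $|P_i|\le k+c$, and so $|P_i|\ge2k'-k-c\ge(1-5\beta)k$. In particular every vertex of $F$ has degree more than $k/5$, so $T=\emptyset$.

Let $\Gamma$ be the complement of $H'[S]$. By \ref{H2}, every vertex of $S$ has at least $(1-5\beta)k$ neighbors of $\Gamma$ in $P_1\cup P_2$. Thus each vertex of $P_i$ is $\Gamma$-adjacent to all but at most $6\beta k$ vertices of $P_i$. Extend $(P_1,P_2)$ to a partition $(\bar P_1,\bar P_2)$ of $S$ such that every vertex of $\bar P_i$ has at least $k/3$ neighbors of $\Gamma$ in $P_i$. If $\Gamma$ has an edge between $\bar P_1$ and $\bar P_2$, fix one such edge $e$.

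The early colors have demands at most $3$, and total demand at most $6\beta k$. By \ref{H1} we can choose their sets greedily so that each lies in whichever of $P_1$ and $P_2$ we prescribe, and avoids the ends of $e$ if $e$ exists. Let $S''$ be the new uncovered set, so $|S''|=2k'$. Each graph $\Gamma[S''\cap\bar P_i]$ is connected. Indeed, $\Gamma[S''\cap P_i]$ is almost complete, and every other vertex of $S''\cap\bar P_i$ has a $\Gamma$-neighbor in it.

If $e$ exists, then $\Gamma[S'']$ is connected. If $e$ does not exist and $|\bar P_2|$ is even, we choose all the sets in $P_1$. If $e$ does not exist, $|\bar P_2|$ is odd and some early color has odd demand, we choose its set in $P_2$ and all the others in $P_1$. In the last two situations both components of $\Gamma[S'']$ are even. So in all three situations Case 2 succeeds with $S''$ in place of $S'$.

Finally, suppose that $e$ does not exist, $|\bar P_2|$ is odd, and all early colors have even demand. Then $|S|$ is even, so $\Gamma$ has two odd components. Also, the scheme is not odd, because $T=\emptyset$ and all hole colors are early. Every vertex of $S$ is adjacent in $H'$ to all of $P_1$ or all of $P_2$, so by \ref{H2} no vertex of $S$ is heavy. Hence $\Gamma=G[S]$, which contradicts \ref{B3}.
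\end{proof}

\subsection{Coloring the parts}
This step corresponds to the ``ideal case'' of~\cite{GHH}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity was shown above. For sufficiency, start the class of each color $a$ with $S_a$ and its group, if it has one. These classes are independent in $H'$. For $i=1,\dots,s$ in turn, we add one vertex of $A_i'$ to each class whose color visits $A_i$, keeping the classes independent. Recall that there are exactly $|A_i'|$ such classes. By \ref{A1} and \ref{B1}, $|A_i'|\ge(1-\theta/12)k$.

Say that a vertex of $A_i'$ \emph{conflicts} with one of these classes if it has a neighbor in it. Such a class has at most $r$ vertices, all outside $A_i$, and at most one of them is heavy. By \ref{A3} and \ref{H1}, it conflicts with at most
\[
(1-\theta/2)k+|Y|+r\zeta k\le(1-\theta/3)k
\]
vertices. By \ref{A2}, a vertex conflicts with at most $2\theta k+|Y|\le3\theta k$ classes. By \ref{A4}, there are at most $\eta k^2+|Y|^2\le2\eta k^2$ conflicts in total.

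Suppose that the vertices cannot be perfectly matched to the classes without conflicts. By Hall's theorem there are $x\ge1$ vertices and $y\ge1$ classes such that each of these vertices conflicts with each of these classes, and $x+y>|A_i'|$. We have $x\le(1-\theta/3)k$ and $y\le3\theta k$. Therefore $y>\theta k/4$ and $x>k/2$. This gives more than $\theta k^2/8>2\eta k^2$ conflicts, a contradiction.

So the matching exists, and it can be found in polynomial time. After the last part has been treated, undo the contractions. We obtain a partition of $V(H)$ into independent $r$-sets, that is, a $K_r$-factor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<r^Cc$, use dynamic programming over the subsets of $V(G)$, which takes time $2^{O(n)}$. Otherwise~\eqref{eq:large} holds. Compute the partition of Lemma~\ref{lem:part}, identify the rigid parts, and test whether $H$ is split. All this takes polynomial time. Then apply Lemma~\ref{lem:dp} and Theorem~\ref{thm:char}.
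\end{proof}

\section{Hardness and further consequences}

\subsection{Hardness}
We use the following result of van Rooij, van Kooten Niekerk and Bodlaender~\cite{RKB}. Deciding whether a graph on $3q$ vertices has a $K_3$-factor is \texttt{NP}-complete and, unless ETH fails, cannot be done in time $2^{o(q)}$. Our reduction forces several vertices to share a color by joining them to a large clique, a device used for ordinary colorings in~\cite{EHK,MR}.

\begin{proposition}\label{prop:red}
Let $r,c\ge3$, $q\le rc/10$ and $k\ge rc$. Given a graph $G_0$ on $3q$ vertices, we can construct in time $(rk)^{O(1)}$ a graph $G$ on $rk$ vertices with $\delta(G)\ge(r-1)k-c$, such that $G$ has a $K_r$-factor if and only if $G_0$ has a $K_3$-factor.
\end{proposition}

\begin{proof}
Since $c+(r-3)\lfloor c/3\rfloor\ge rc/5\ge2q$, we can write $2q=t+d_1+\dots+d_{r-3}$ with integers $0\le t\le c$ and $0\le d_i\le c/3$. Put $D=\sum_id_i$ and $p=k-D-q>0$. Let $H$ be the disjoint union of the following graphs:
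\begin{itemize}
\item for each $i\in[r-3]$, a complete $k$-partite graph $F_i$ with $d_i$ vertex classes of size four and $k-d_i$ of size one;
\item two copies of $K_p$;
\item the join $F_0$ of $K_p$ and $\overline{G_0}$, which has $p+3q=k+t$ vertices.
\end{itemize}
Then $H$ has $(r-3)k+3D+3p+3q=rk$ vertices, and no component has more than $k+c$ vertices. So $G=\overline H$ satisfies the degree condition.

Suppose that $H$ has a $k$-coloring with classes of size $r$. On each $F_i$ with $i\ge1$, the color classes are exactly its $k$ vertex classes. So every color appears at least $r-3$ times on these graphs, and at most three times on $F_0$. A color that contains one of the $D$ four-element classes has no room for a second one, or for a vertex of $F_0$. Hence at most $k-D=p+q$ colors appear on $F_0$. Of these, $p$ are used on the clique and cannot appear on $\overline{G_0}$. Thus $V(G_0)$ is covered by $q$ cliques of $G_0$ of size at most three, which form a $K_3$-factor.

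Conversely, suppose that $G_0$ has a $K_3$-factor. Give the $D$ four-element classes distinct colors, and use $q$ further colors for the triangles. Use each of the remaining $p$ colors once on each of the three copies of $K_p$. Complete the coloring of each $F_i$ with $i\ge1$ arbitrarily. Every class then has exactly $r$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Proposition~\ref{prop:red} with $k=(rc)^a$. If $c$ is fixed, take $r=\max\{3,\lceil10q/c\rceil\}$. If $r$ is fixed, take $c=\max\{3,\lceil10q/r\rceil\}$. In both cases $rc$ is linear in $q$ and $n$ is polynomial in $q$, so the result of~\cite{RKB} gives (i) and (ii).
\end{proof}

\subsection{The kernel}
We shrink the rigid parts by a crown reduction in the sense of Chor, Fellows and Juedes~\cite{CFJ}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $n<r^Cc$, output $G$. Otherwise we use the notation of Section 5. For each $i\in I$, find a maximum matching in the bipartite graph $G[X_i,B_i]$. By K\H{o}nig's theorem this graph has a vertex cover $X_i'\cup B_i'$, with $X_i'\subseteq X_i$ and $B_i'\subseteq B_i$, that consists of one end of each matching edge. Each $x\in X_i'$ has a partner $\mu(x)\in B_i\setminus B_i'$. Let $D_i$ consist of $X_i$ and the vertices of the matching, so $|D_i|\le12rc$.

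Put $k^*=9r^2c$. Obtain $A_i^*$ from $A_i$ by deleting $k-k^*$ vertices outside $D_i$. Let $H^*$ be the disjoint union of the graphs $H[A_i^*]$ for $i\in I$, and of a graph on a new set $S^*$ of $(r-|I|)k^*-\sum_{i\in I}t_i$ vertices. This number is non-negative: it equals $|S|$ if $|I|=r$, and otherwise we can use Lemma~\ref{lem:rigid}. The graph on $S^*$ is edgeless if $H$ is not split. If $H$ is split, then $|S^*|$ is even, and we take the graph $K_{3,|S^*|-3}$. We output the complement of $H^*$, which has $9r^3c$ vertices.

Suppose that $H^*$ has an equitable $k^*$-coloring. Restrict it to the sets $A_i^*$, and add $k-k^*$ classes, each containing one deleted vertex from each rigid part. If $H$ is split, some class met $S^*$ in an odd number of vertices. So we have an admissible coloring of $H^\circ$, and $G$ has a $K_r$-factor by Theorem~\ref{thm:char}.

Conversely, suppose that $G$ has a $K_r$-factor, and take the scheme on $I$ given by Lemma~\ref{lem:scheme1}. If a group $Q$ contains a vertex $y\in B_i\setminus B_i'$, then $Q\setminus\{y\}\subseteq X_i'$. Simultaneously replace every such group by the pairs $\{x,\mu(x)\}$ for $x\in Q\setminus\{y\}$, and give the elements of $J(Q)$ to distinct pairs. The result is a scheme with the same numbers $u_i$, and it is odd if the old scheme was odd. Its groups lie in the sets $D_i$, and there are at most $\sum_{i\in I}\nu_i\le3r^2c$ of them.

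Since $3r^2c+u<k^*$ and $|A_i^*|=k^*+t_i$, this scheme has a layout for $H^*$ with $k^*$ colors, at least one of them ordinary. There are no edges between the sets $A_i^*$ and $S^*$. So if $H$ is not split, any distribution of the vertices according to the layout is an equitable coloring. If $H$ is split, there is a color of demand $3$, or a color of demand $1$ and an ordinary color of demand $2$. Use these colors on the three-vertex side of $S^*$, and distribute the other vertices according to the layout.
\end{proof}

\subsection{The Chen--Lih--Wu conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:CLW}]
Take $\gamma=10^{-6}$, and suppose that $H$ contains no $K_{k+1}$. As in the introduction, add disjoint cliques of order at most $k$ so that $H$ has $rk$ vertices, where $3\le r\le n^\gamma+3$. This creates no copy of $K_{k+1}$ or $K_{k,k}$. For large $n$, condition~\eqref{eq:large} holds with $c=1$.

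By Lemma~\ref{lem:rigid}, each rigid part has $t_i\le1$. If $t_i=1$, the part contains a non-edge, so it has a $k$-coloring with one repeated color and no missing color. If $t_i\le0$, color it with distinct colors, so that $-t_i\le2r$ colors are missing. We are free to permute the colors on each part.

If $|I|=r$, then $\sum_it_i=-|S|\le0$. So we can arrange that the repeated colors are distinct and that each is missing from some other part. This coloring is admissible.

If $|I|<r$, arrange that all the repeated and missing colors are distinct. Then every class has at most $|I|+1\le r$ vertices. This coloring is admissible unless $H$ is split and every $t_i$ is zero. In that case $|S|=2k$, and the two odd components of $G[S]$ are completely joined in $H$. Since $\Delta(H)\le k$, both have order $k$. So $k$ is odd and $H$ contains $K_{k,k}$. In all other cases Theorem~\ref{thm:char} gives an equitable $k$-coloring.
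\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:hard} show that, under ETH, the cost of lowering the Hajnal--Szemer\'edi bound by $c$ is $2^{\Theta(rc)}$ when $n\ge r^Cc$ and $c\ge3$. For fixed $r$ the lower bound on $n$ is harmless, since smaller instances have order linear in $c$. When $r$ grows, a gap remains.

\begin{question}
Can $K_r$-\textsc{Factor Below the Threshold} be solved in time $2^{O(rc)}n^{O(1)}$ for all $n$?
\end{question}

Our method uses the polynomial relation between $n/r$ and $r$ in two places: in the construction of absorbers, and in the bound on the number of neighbors that a color class has in a part. We also leave open the problem, raised in~\cite{GHH}, of finding $K_r$-tilings of an arbitrary prescribed size below the corresponding degree threshold.

\end{document}
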